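\documentclass[pre,aps]{revtex4}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\PT}{\ensuremath{\mathcal{PT}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bx}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\hO}{\widehat{\Omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Hidden Hamiltonians and conserved quantities in the $\mathcal{PT}$-symmetric dimer of coupled nonlinear oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two cubic oscillators with balanced gain and loss, coupled linearly and through a cross-interaction. This system is known to be Hamiltonian when the cross-interaction $\delta$ is three times the self-interaction $\epsilon$, and it has been asked how a hidden Hamiltonian could be ruled out otherwise. We prove that for $\delta\neq3\epsilon$ and any nonzero gain, a nonconstant conserved quantity, even a local one, obeys no algebraic differential equation beyond those that express its conservation. Consequently, no change of variables built from elementary functions, quadratures or solutions of algebraic ordinary differential equations makes the system Hamiltonian, even if time is rescaled arbitrarily. For $\delta=3\epsilon$ we prove that there is no second conserved quantity of this kind, although the rotating wave approximation is completely integrable. The proofs yield a criterion that applies to general pairs of oscillators with polynomial forces and balanced gain and loss.
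\end{abstract}

\maketitle

\section{Introduction}

Systems with parity-time (\PT) symmetry exchange energy with their surroundings, and yet they often behave as if they were conservative. Their simplest representative is the dimer, which has one site with gain and one with loss. It has been realized with optical waveguides, electronic circuits, pendula and microcavities; see the review~\cite{KYZ}.

Sometimes the conservative behavior has a structural reason. Bender {\it et al.}~\cite{Bender} found a Hamiltonian for the linear oscillator dimer. Barashenkov and Gianfreda~\cite{BG} found one for cubic oscillators whose cross- and self-interactions are in the ratio $\delta/\epsilon=3$, and they solved the associated Schr\"odinger dimer. Further examples are surveyed in~\cite{Ghosh}. The Hamiltonian can also be well hidden. The standard Schr\"odinger dimer is the rotating wave approximation (RWA) of the oscillators with $\delta=0$ studied in~\cite{CKSK}, and it becomes Hamiltonian after a nonlinear change of variables~\cite{Bar}. Two entire four-parameter families of Schr\"odinger dimers are likewise Hamiltonian and completely integrable~\cite{BPD}.

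Cuevas-Maraver, Khare, Kevrekidis, Xu and Saxena~\cite{source} introduced the oscillator dimer with an arbitrary ratio $\delta/\epsilon$. They examined the special values $1$, $3/2$ and $3$, and referred to the last one as the integrable case. They closed by asking for a criterion that recognizes a hidden Hamiltonian, and for a way to exclude a transformation that nobody has found yet. To our knowledge this question has remained open even for their model. The inverse problem of the calculus of variations~\cite{Douglas}, recently worked out for linear \PT-symmetric pairs in~\cite{GS}, keeps the configuration variables fixed. Theorems of Singer's type~\cite{Singer,ACPW} describe the form of integrals obtainable by quadratures, but do not decide whether they exist. The usual nonintegrability tests~\cite{Ziglin,AZ} start from an explicit solution and concern meromorphic integrals, whereas a hidden Hamiltonian may be multivalued.

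Here we answer the question for all transformations given by differentially algebraic functions. This class contains the elementary, Liouvillian, elliptic, hypergeometric and Painlev\'e functions, and everything obtained from them by composition and inversion. Within it, the dimer is Hamiltonian {\it if and only if} $\delta=3\epsilon$, and even then it has no second integral. No smallness of the gain or of the coupling is assumed.

Our strategy is that of nonlinear differential Galois theory~\cite{Malgrange}, as used for the Painlev\'e equations by Casale~\cite{Casale} and by Cantat and Loray~\cite{CL}; see also~\cite{CW,CD}. One excludes a short list of invariant geometric structures, and Cartan's description of volume-preserving pseudogroups does the rest. We also use the monodromy argument of Ziglin and Yoshida~\cite{Ziglin,Yoshida}, and the logarithmic series of the Painlev\'e test~\cite{BSV}. Our contribution is to show that the gain and loss destroy every structure on the list, including at those ratios where the large-amplitude limit is integrable.

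The plan is as follows. Section II presents the model and states the results. Section III studies the large-amplitude approximation, and Sec.~IV returns to the full dimer, one case at a time. Section V completes the proofs, and Sec.~VI summarizes them and lists open problems. The series used in Sec.~IV are derived in Appendix A.

\section{The model}

The dimer of~\cite{source} is
\begin{eqnarray}\label{eq:dyn}
\ddot u&=&-u+kv+\gamma\dot u+\epsilon u^3+\delta uv^2,\nonumber\\
\ddot v&=&-v+ku-\gamma\dot v+\epsilon v^3+\delta vu^2 .
\end{eqnarray}
Throughout, the parameters are real, with $\gamma\ne0$, $\epsilon\neq0$ and $0<k<1$. We put $\sigma=\delta/\epsilon$, $p=\dot u$, $q=\dot v$ and $z=(u,v,p,q)$, and we write (\ref{eq:dyn}) as $\dot z=X(z)$ on $\C^4$. The field $X$ preserves $\vol=du\wedge dp\wedge dv\wedge dq$ and has an isolated zero at the origin. It is preserved by $z\to-z$, and it is reversed by the \PT\ map $R(u,v,p,q)=(v,u,-q,-p)$. A superscript minus sign will denote pull-back by $z\to-z$.

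For $\delta=3\epsilon$, the Hamiltonian of~\cite{BG} reads
\begin{equation}\label{eq:H}
H=pq+uv-\frac k2(u^2+v^2)-\epsilon uv(u^2+v^2),
\end{equation}
and the momenta conjugate to $u$ and $v$ are $q+\gamma v/2$ and $p-\gamma u/2$.

By a {\it first integral} we mean an analytic function $F$ with $XF=0$ on some connected open set, real or complex, however small. Near a point where $X\neq0$ the flow can be straightened, so local integrals and local Hamiltonians always exist. The issue is whether they can be written down.

A function is {\it differentially algebraic} (DA) if it and all its partial derivatives generate a field of finite transcendence degree over $\C$. In one variable this means that it solves an algebraic ordinary differential equation. The class is closed under algebraic operations, composition, inversion of maps and integration of closed 1-forms.

\begin{theorem}\label{th:1}
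Let $\delta\ne3\epsilon$, and let $F$ be a nonconstant first integral. Then the functions $\partial_v^i\partial_p^j\partial_q^lF$, with $i,j,l\geq0$, are algebraically independent over $\C(u,v,p,q)$. In particular, $F$ is not DA.
\end{theorem}

The equation $XF=0$ expresses all other derivatives through those listed. Thus $F$ satisfies no algebraic differential equation except the consequences of $XF=0$.

\begin{theorem}\label{th:2}
Let $\delta=3\epsilon$, let $h$ be transcendental over $\mathbb{Q}(\epsilon,\gamma,k)$, and use $(u,v,p)$ as coordinates on $M_h=\{H=h\}$. If $F$ is a nonconstant first integral on an open subset of $M_h$, then the functions $\partial_v^i\partial_p^jF$, with $i,j\ge0$, are algebraically independent over $\C(u,v,p)$.
\end{theorem}

\begin{corollary}\label{cor}
(a) Suppose that, on some open set, $\rho X$ is Hamiltonian with respect to a symplectic form with DA coefficients, where $\rho$ is any smooth nonvanishing function. Then $\delta=3\epsilon$. This applies in particular when a DA change of variables and a rescaling of time bring (\ref{eq:dyn}) to canonical form.

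(b) For $\delta=3\epsilon$, every DA first integral $F$ satisfies $dF\wedge dH=0$.
\end{corollary}

\begin{proof}
(a) Contract the symplectic form with $X$. This gives a nonzero DA 1-form $\alpha$ such that $\alpha(X)=0$ and $\rho\alpha$ is exact. Hence $\alpha\wedge d\alpha=0$, and the Frobenius theorem gives a nonconstant analytic first integral with $dF\propto\alpha$. If $\delta\neq3\epsilon$, Theorem~\ref{th:1} shows that $F_v\ne0$ and that the functions $\partial_p^n(F_p/F_v)$ are algebraically independent, since each contains a new derivative $\partial_p^{n+1}F$. But $F_p/F_v$ is a ratio of coefficients of $\alpha$, so it is DA.

(b) In the coordinates $(u,v,p,H)$, the functions $\partial_v^i\partial_p^jF$ satisfy a nontrivial polynomial relation over $\C$. By Theorem~\ref{th:2}, $F$ is locally constant on $M_h$ for a dense set of $h$.
\end{proof}

Both gain and coupling are needed in Theorem~\ref{th:1}. For $\gamma=0$ the energy is conserved, and for $k=0$, $\delta=\epsilon$ so is $uq-vp+\gamma uv$.

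We now state the general criterion. A {\it Darboux form} of degree $j\in\{1,2\}$ is a nonzero polynomial $j$-form $\Omega$ such that
\begin{equation}\label{eq:darboux}
i_X\Omega=0,\qquad \Lie_X\Omega=K\Omega
\end{equation}
for some polynomial $K$, the cofactor. We call the quotient of the tangent space by $X$ the {\it normal space}. An invariant rational field of planes (lines) in the normal space is the kernel of a Darboux form of degree 1 (degree 2). Indeed, if the coefficients of $\Omega$ are chosen coprime, then $K$ has no poles.

\begin{theorem}\label{th:3}
Let $X$ be any divergence-free polynomial vector field on $\C^4$ with an isolated zero. If it has no invariant algebraic hypersurface and no Darboux form, then its first integrals obey the conclusion of Theorem~\ref{th:1}.
\end{theorem}

For the dimer, assign weight 1 to $u,v,du,dv$ and weight 2 to $p,q,dp,dq$. Since $\Lie_X$ raises weights by at most one, every cofactor has the form
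\begin{equation}\label{eq:K}
K=\kappa_0+\kappa_1u+\kappa_2v .
\end{equation}

\begin{lemma}\label{lem:sym}
If $f=0$ is an invariant algebraic hypersurface of the dimer, then there is a nonzero polynomial first integral divisible by $f$. Its differential is a Darboux form.
\end{lemma}

\begin{proof}
We have $Xf=Kf$ with $K$ as in (\ref{eq:K}). Then $g=ff^-$ has cofactor $2\kappa_0$, and $g\circ R$ has cofactor $-2\kappa_0$. Their product is conserved.
\end{proof}

Theorem~\ref{th:1} therefore follows from Theorem~\ref{th:3} and the first of the following statements. The second plays the same role for Theorem~\ref{th:2}.

\begin{proposition}\label{pr:1}
For $\delta\neq3\epsilon$ the dimer has no Darboux form.
\end{proposition}

\begin{proposition}\label{pr:2}
In the setting of Theorem~\ref{th:2}, the flow on $M_h$ has no invariant algebraic hypersurface. Nor does it have an invariant algebraic (finitely valued) field of lines in its two-dimensional normal space.
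\end{proposition}

\section{The large-amplitude approximation}

\subsection{The homogeneous dimer: scaling and leading parts}

We take $\mu u,\mu v,\mu^2p,\mu^2q$ and $t/\mu$ as new variables and keep the old names. Then $X$ becomes $X_\mu=X_0+\mu X_1+\mu^2X_2$, where
\begin{equation}
X_1=\gamma(p\partial_p-q\partial_q),\qquad X_2=(kv-u)\partial_p+(ku-v)\partial_q .
\end{equation}
The field $X_0$ is Hamiltonian for $\omega=du\wedge dp+dv\wedge dq$, and its Hamiltonian is the irreducible polynomial
\begin{equation}
H_0=\frac{p^2+q^2}{2}-W,\qquad W=\frac\epsilon4(u^4+v^4)+\frac\delta2u^2v^2 .
\end{equation}
The Euler field $E=u\partial_u+v\partial_v+2p\partial_p+2q\partial_q$ satisfies $[E,X_0]=X_0$, $EH_0=4H_0$ and $\Lie_E\omega=3\omega$.

After multiplication by a power of $\mu$, a Darboux form of $X$ becomes a form $\Omega_\mu=\Omega_0+\mu\Omega_1+\dots$ with cofactor $K_\mu=\kappa_1u+\kappa_2v+\mu\kappa_0$. Its {\it leading part} $\Omega_0\ne0$ is the part of highest weight. It is a homogeneous Darboux form of $X_0$.

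In the variables $x=(u+v)/\sqrt2$, $y=(u-v)/\sqrt2$, the potential $W$ keeps its form, with $\tilde\epsilon=(\epsilon+\delta)/2$ and $\tilde\delta=(3\epsilon-\delta)/2$. For $\sigma\ne-1$, the new ratio $\tilde\sigma$ thus satisfies
\begin{equation}\label{eq:dual}
(1+\sigma)(1+\tilde\sigma)=4 .
\end{equation}

We need one topological fact. A smooth hypersurface $PQ=\phi(u,v)$ in $\C^4$, with $\phi$ a nonconstant polynomial, is simply connected. Indeed, its dense part $P\ne0$ is $\C^2\times\C^*$, and the generating loop contracts inside a line on which $Q=\phi=0$. A regular function without zeros is a multiple of a power of $P$ on that dense part, and so it is constant. Both $M_h$ and $\Sigma=\{H_0=1\}$ are of this type; for $\Sigma$, take $P,Q=p\pm iq$.

\subsection{Invariants for $\delta/\epsilon\notin\{0,1,3\}$}

The nonintegrability of $X_0$ at these ratios is well known. We need the following stronger statement.

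\begin{lemma}\label{lem:top}
Let $\sigma\notin\{0,1,3\}$. Up to a constant factor, a homogeneous Darboux form of $X_0$ is one of
\begin{equation}\label{eq:top}
H_0^m\,dH_0,\qquad H_0^m\,i_Ei_{X_0}\vol\qquad(m=0,1,2,\dots).
\end{equation}
\end{lemma}

\begin{proof}
{\it Monodromy.} Along the curve $v=q=0$ in $\Sigma$, the normal variational equation is $\ddot\xi=\delta u^2\xi$. In the variable $-\epsilon u^4/4$ it is hypergeometric, with exponent differences $1/4$, $1/2$ and $\sqrt{1+8\sigma}/4$~\cite{Yoshida}. The projective hypergeometric group is generated by elements $A$ and $B$ of orders 4 and 2, and $AB$ is the local monodromy at infinity. The monodromy of our curve is a subgroup of finite index.

Suppose that this subgroup preserves a finite nonempty set of lines. Then the whole group fixes a line, or preserves a pair of lines, or is finite. If it fixes a line, the eigenvalue ratio of $AB$ is a fourth root of unity. If it preserves a pair and fixes no line, then $A$ fixes both lines and $B$ swaps them, so $AB$ has order 2. Otherwise the group is octahedral, because it contains an element of order 4, and $AB$ has order at most 4. In all cases $\sqrt{1+8\sigma}/4\in\frac1{12}\mathbb Z$. That is, $1+\sigma=(n^2+63)/72$ for an integer $n\ge0$, and in particular $\sigma\neq-1$.

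If the same holds along the curve $y=\dot y=0$, then (\ref{eq:dual}) gives
\begin{equation}
(n^2+63)(\tilde n^2+63)=144^2 .
\end{equation}
We may take $n\le9$. Only $n=1,3,9$ give divisors of $144^2$, and $n=1$ would require $\tilde n^2=261$. The other two values give $\sigma\in\{0,1,3\}$. Hence along one of the two curves, which we call $C$, the monodromy preserves no finite nonempty set of lines.

{\it Functions.} Let $G$ be a holomorphic first integral on all of $\Sigma$. If it is not constant, the lowest normal Taylor term of $G-G|_C$ is a binary form invariant under the monodromy~\cite{Ziglin}. Its zeros are a finite invariant set of lines. So $G$ is constant.

It follows that $\Sigma$ contains no invariant algebraic surface. Under scaling, such a surface would sweep out a hypersurface $f=0$, with $f$ homogeneous and $X_0f/f$ linear in $u,v$. The first integral $ff^-$ would then vanish on $\Sigma$, and hence identically.

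{\it Degree 1.} Let $\alpha$ be the restriction to $\Sigma$ of a homogeneous Darboux 1-form $\Omega_0$ with cofactor $K_0$, and suppose that $\alpha\neq0$. It vanishes at the points of $C$, since otherwise it would define an invariant line. The form $\alpha^-$ has cofactor $-K_0$, so $\alpha\wedge\alpha^-$ equals $\omega|_\Sigma$ times a regular first integral. This integral is constant and vanishes on $C$. Therefore $\alpha^-=r\alpha$, where $r$ is rational and $X_0r=-2K_0r$. Zeros or poles of $r$ would form invariant surfaces, so $r$ is constant and $K_0=0$.

Now $d\alpha$ is invariant and annihilates $X_0$, so $d\alpha=g\,\omega|_\Sigma$ with $g$ constant. As $\Sigma$ is simply connected, $\alpha-\frac g3i_E\omega=dG$ for a holomorphic function $G$, and $X_0G=4g/3$. The solution on $C$ is periodic, so $g=0$. Then $G$ is constant and $\alpha=0$, a contradiction.

By homogeneity we conclude that $\Omega_0=f\,dH_0$. Here $f$ is a polynomial, because the coefficients of $dH_0$ are coprime. Its zero set is invariant and hence misses $\Sigma$. So $f$ is a multiple of $H_0^m$.

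{\it Degree 2.} The 1-form $i_E\Omega_0$ is zero or a Darboux form, so it equals $f\,dH_0$. Contraction with $E$ gives $f=0$. Hence $\Omega_0=g\,i_Ei_{X_0}\vol$. The form $i_Ei_{X_0}\vol$ has the coprime coefficients $\pm(uq-vp)$ and $2p^2-uW_u$. So $g$ is a polynomial, and as before it is a multiple of $H_0^m$.
\end{proof}

\subsection{Invariants for $\delta/\epsilon\in\{0,1,3\}$}

In these three cases $X_0$ is integrable. For $\sigma=0$ the energies $H_u,H_v$ of the two oscillators are conserved. For $\sigma=1$ the integrals are $H_0$ and $L=uq-vp$. For $\sigma=3$ they are the energies $H_x,H_y$, and the leading part of (\ref{eq:H}) is $H_x-H_y$. Let $\tau$ be the Hamiltonian field of $H_v$, $L$ or $H_y$, respectively.

\begin{lemma}\label{lem:twist}
Let $\sigma\in\{0,1,3\}$. Rational first integrals of $X_0$ are annihilated by $\tau$. In the normal space of $X_0$, an invariant rational plane field contains $\tau$, and an invariant rational line field lies in the span of $\tau$ and $E$. For $\sigma=3$, an invariant finitely valued algebraic line field tangent to the levels of $H_x-H_y$ is spanned by $\tau$.
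\end{lemma}

\begin{proof}
We multiply $z$ by a complex constant to make $\epsilon=-1$. It suffices to consider generic real points, and these lie on invariant tori. The frequency ratio is scale invariant and not constant. It is the fourth root of the ratio of the energies for $\sigma=0,3$, and Bertrand's theorem applies for $\sigma=1$. So tori with dense orbits are dense, which proves the first claim.

In action-angle variables, the linearized flow on the normal space is $1+t\mathcal N$, where $\mathcal N$ has image $\langle\tau\rangle$ and kernel $\langle\tau,E\rangle$. Choose times $t_i\to\infty$ along which the orbit tends to its initial point. By continuity, an invariant subspace is the limit of its images under $1+t_i\mathcal N$. So either it lies in $\ker\mathcal N$ or it contains $\tau$, and this gives the second claim. In the last case $\mathcal N$ is generically nonzero on the two-dimensional normal space. Every line there tends to $\langle\tau\rangle$, while the finite set of lines tends to itself.
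\end{proof}

\section{Analysis of the full dimer}

\subsection{Generic $\delta/\epsilon$: the balance of gain and loss}

The following lemma holds for every $\sigma$. Together with Lemma~\ref{lem:top}, it proves Proposition~\ref{pr:1} for $\sigma\notin\{0,1,3\}$. This includes the Manakov-like ratio $\sigma=3/2$.

\begin{lemma}\label{lem:axis}
No Darboux form of $X$ has a leading part of the type (\ref{eq:top}).
\end{lemma}

\begin{proof}
The forms (\ref{eq:top}) are invariant under $X_0$, so $K_\mu=\mu\kappa_0$. We compute modulo $\mu^2$. The plane $\Pi=\{v=q=0\}$ is then invariant. Along $\Pi$ the Jacobian of $X_\mu$ is block diagonal, with trace $\mu\gamma$ in the $(u,p)$ block and $-\mu\gamma$ in the $(v,q)$ block.

In degree 1, the restriction of $\Omega_\mu$ to $\Pi$ is $f\,i_{X_\mu}(du\wedge dp)$. The factor $f=H_0^m+\mu f_1$ is polynomial, because $p$ and $u^3$ are coprime. Equation (\ref{eq:darboux}) gives $X_\mu f=\mu(\kappa_0-\gamma)f$.

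In degree 2, let $4f$ be the coefficient of $dv\wedge dq$ along $\Pi$. Then $f=H_0^{m+1}+\mu f_1$, and (\ref{eq:darboux}) gives $X_\mu f=\mu(\kappa_0+\gamma)f$.

We average the terms of order $\mu$ over a periodic solution of $X_0$ in $\Pi$ with $H_0\neq0$, allowing complex time. The term $X_0f_1$ drops out. On $\Pi$ we have $X_1H_0=\gamma p^2$ and $X_0(up)=3p^2-4H_0$, so the mean of $X_1H_0^n$ is $\frac43n\gamma H_0^n$. We obtain
\begin{equation}
\kappa_0=\frac{4m+3}{3}\,\gamma\quad\text{(degree 1)},\qquad \kappa_0=\frac{4m+1}{3}\,\gamma\quad\text{(degree 2)}.
\end{equation}
The same calculation on the lossy plane $u=p=0$ gives these values with $-\gamma$ in place of $\gamma$. Since $\gamma\ne0$, this is a contradiction.
\end{proof}

\subsection{Special ratios: logarithms at a movable singularity}

At the three remaining ratios the solutions of $X_0$ have poles in complex time. The perturbation turns these into logarithmic branch points. We put $\lambda=\log t$, so that $d/dt=\partial_t+t^{-1}\partial_\lambda$. All series below are formal, and $c$ denotes a nonzero constant. The next lemma is proved in Appendix~\ref{app}.

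\begin{lemma}\label{lem:psi}
For $\sigma\in\{0,1,3\}$, the equation $\dot z=X_\mu(z)$ has a solution that is a Laurent series in $t$, with coefficients polynomial in $\lambda$, $\mu$ and three parameters $s_1,s_2,s_3$. It satisfies $\partial_\lambda z=Nz$ for a vector field $N$ in the parameters. At $\mu=0$ it is free of $\lambda$, and $\vol=\pm dt\wedge ds_1\wedge ds_2\wedge ds_3$. The three cases are as follows.

(i) For $\sigma=0$ the parameters are $(a,b,e)$, of weights $(1,2,4)$. At $\mu=0$ we have $H_0=e$, $H_v=b^2/2-\epsilon a^4/4$ and $\tau=b\partial_a+\epsilon a^3\partial_b$. Moreover,
\begin{equation}\label{eq:N0}
N=\mu^2kc\,\partial_b+O(\mu^3).
\end{equation}

(ii) For $\sigma=1$ they are $(\theta,\ell,e)$, of weights $(0,3,4)$, and the dependence on $\theta$ is through trigonometric polynomials. At $\mu=0$ we have $H_0=e$, $L=\ell$ and $\tau=\partial_\theta$. For some trigonometric polynomial $\tilde\nu$,
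\begin{equation}\label{eq:N1}
N=\tfrac43\mu\gamma\,\ell\sin2\theta\,\partial_e+\mu^3\nu(\theta)\partial_\ell+\mu^4\tilde\nu(\theta)\partial_e,\qquad
\nu=\frac{2k\gamma}{3\epsilon}\left(1+2\sin^22\theta\right).
\end{equation}

(iii) For $\sigma=3$ they are $(a,b,h)$, of weights $(1,2,4)$, where $h$ is the value of the rescaled Hamiltonian (\ref{eq:H}). At $\mu=0$ we have $H_y=(b^2-\epsilon a^4)/2$. Moreover,
\begin{equation}\label{eq:N3}
N=\mu\gamma c\,\partial_a .
\end{equation}

Each series is homogeneous when $\mu$ and $t$ are given weights $1$ and $-1$.
\end{lemma}

Pull a Darboux form $\Omega_\mu$ back by this series. The result contains no $dt$, and its time derivative is $K_\mu$ times itself. Let $t^n\hO$ be its lowest term, and let $\kappa$ be the residue of $K_\mu$ at $t=0$, which depends on neither $\lambda$ nor $\mu$. Then $(n-\kappa+\partial_\lambda)\hO=0$. As $\hO$ is polynomial in $\lambda$, we get $n=\kappa$ and $\partial_\lambda\hO=0$. By Lemma~\ref{lem:psi} the latter means that
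\begin{equation}\label{eq:inv}
\Lie_N\hO=0 .
\end{equation}
The same reasoning at $\mu=0$ shows that the pull-back of $\Omega_0$ also starts at $t^\kappa$. Hence $\hO_0=\hO|_{\mu=0}$ is nonzero. The pull-back of $\Omega_0$ is a scalar multiple of $\hO_0$, since the ratios of its coefficients do not depend on time. Finally, (\ref{eq:inv}) shows that $\hO_0$ is invariant under the term of $N$ of lowest order in $\mu$.

\subsection{$\delta=0$ case: purely linear coupling}

By (\ref{eq:N0}), the coefficients of $\hO_0$ do not depend on $b$.

In degree 2, Lemma~\ref{lem:twist} shows that the kernel of $\hO_0$ is spanned by
\begin{equation}
\beta_1(a\partial_a+2b\partial_b+4e\partial_e)+\beta_2(b\partial_a+\epsilon a^3\partial_b).
\end{equation}
If $\beta_1=0$, this direction depends on $b$. Otherwise we may take $\beta_1=1$. Then both $b\beta_2$ and $2b+\epsilon a^3\beta_2$ must be independent of $b$, which is impossible.

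In degree 1, the same lemma gives $\hO_0=A\,de+B\,(b\,db-\epsilon a^3da)$. Both $B$ and $bB$ are independent of $b$, so $B=0$. Thus $\Omega_0=f\,dH_0$, where $f$ is a polynomial whose lowest Laurent coefficient $A$ does not depend on $b$. The same applies to the Darboux form $\Omega^-$ and to $f^-$. Now $ff^-$ is a first integral of $X_0$, so it equals the product of these two coefficients. Its differential is a combination of $de$ and $dH_v$ without a $db$ term, and is therefore proportional to $de$. By homogeneity and the irreducibility of $H_0$, the polynomial $f$ is a multiple of $H_0^m$. Lemma~\ref{lem:axis} excludes this.

\subsection{$\delta=\epsilon$ case: isotropic nonlinearity}

Here the residue of $(u,v)$ is $c(\cos\theta,\sin\theta)$; see Appendix~\ref{app}. So $c(\kappa_1\cos\theta+\kappa_2\sin\theta)$ is a fixed integer, which forces $\kappa_1=\kappa_2=0$. Hence $\Omega_0$ is invariant under $X_0$, and its pull-back is $\hO_0$. By (\ref{eq:N1}), $\hO_0$ is also invariant under $N_*=\ell\sin2\theta\,\partial_e$.

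In degree 2, Lemma~\ref{lem:twist} gives $\hO_0=i_Y(d\theta\wedge d\ell\wedge de)$, with $Y=\beta_1(3\ell\partial_\ell+4e\partial_e)+\beta_2\partial_\theta$. The coefficients $\beta_1,\beta_2$ are rational first integrals of $X_0$, so they do not depend on $\theta$. Since $N_*$ is divergence free, $[N_*,Y]=0$. The $\ell$ component of this equation gives $N_*\beta_1=0$. The $e$ component then reads
\begin{equation}
\beta_1\sin2\theta-2\beta_2\cos2\theta=0 .
\end{equation}
Thus $\beta_1=\beta_2=0$, a contradiction.

In degree 1 we have $\hO_0=A\,de+B\,d\ell$, and $A,B$ are again independent of $\theta$. The $d\theta$ coefficient of $\Lie_{N_*}\hO_0$ is $2A\ell\cos2\theta$, so $A=0$. It follows that $\partial_eB=0$. By homogeneity we may take $\hO_0=\ell^md\ell$.

We now put $\mu=1$ and use all of (\ref{eq:inv}). On the plane $\theta=0$, the field $N$ is the constant field $\nu(0)\partial_\ell+\tilde\nu(0)\partial_e$, with $\nu(0)\neq0$. The $d\ell$ coefficient of $\hO$ on this plane is therefore a polynomial in $\nu(0)e-\tilde\nu(0)\ell$. Its part of highest weight is then a multiple of a power of $e$. That part is also $\ell^m$, so $m=0$. Consequently $\hO$ has weight at most 3, and $\hO=d\ell+\varphi(\theta)d\theta$ for some $\varphi$. But then
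\begin{equation}
\Lie_N\hO=\nu'(\theta)\,d\theta\neq0 .
\end{equation}
This completes the proof of Proposition~\ref{pr:1}.

\subsection{$\delta=3\epsilon$ case: Hamiltonian without integrability}

We turn to Proposition~\ref{pr:2}. In the rotated variables the rescaled equations are
\begin{equation}\label{eq:xy}
\ddot x=2\epsilon x^3+\mu\gamma\dot y-\mu^2(1-k)x,\qquad \ddot y=2\epsilon y^3+\mu\gamma\dot x-\mu^2(1+k)y .
\end{equation}
Put $\alpha_1=\dot x\,dy-\dot y\,dx$ and $\alpha_2=\dot x\,d\dot y-\ddot y\,dx$, where $\ddot y$ stands for its value in (\ref{eq:xy}). At a generic point of an energy level, including when $\mu=0$, these forms are coordinates on the normal space. A finitely valued algebraic line field is the zero set of a binary form $S=\sum_iS_i\,\alpha_1^i\alpha_2^{n-i}$, with $n\geq1$ and polynomials $S_i$. Invariance means that $\Lie_XS$ is proportional to $S$ on the level.

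First we pass from $M_h$ to $\C^4$, at $\mu=1$. Once the degrees are fixed, the existence of an invariant $S$, or of an invariant hypersurface, is a system of algebraic equations and inequations over $\mathbb Q(\epsilon,\gamma,k,h)$. If it has a complex solution, it has one that is algebraic over this field. We multiply the conjugates of that solution and clear denominators. Since $h$ is transcendental, we may then replace it by $H$.

In the case of a line field, this gives a form $S$ on $\C^4$ that is invariant on generic levels. In the case of a hypersurface, it gives an invariant hypersurface of $\C^4$ on which $H$ takes infinitely many values. The integral supplied by Lemma~\ref{lem:sym} is then independent of $H$, and its differential is such an $S$, with $n=1$. So it suffices to exclude $S$ on $\C^4$.

Rescale $S$, and normalize it to be polynomial in $\mu$ and nonzero at $\mu=0$. Its pull-back at fixed $h$ by the series (iii) is $\sum_i\tilde S_i\,da^idb^{n-i}$. By Lemma~\ref{lem:twist}, at $\mu=0$ this is a nonzero multiple of
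\begin{equation}\label{eq:dHy}
(dH_y)^n=(b\,db-2\epsilon a^3da)^n .
\end{equation}
The ratios of the $\tilde S_i$ are Laurent series in $t$, with coefficients rational in $\lambda$, and they are annihilated by $d/dt$. Hence they depend on neither $t$ nor $\lambda$. By (\ref{eq:N3}) they do not depend on $a$ either. So the vector $(\tilde S_i)$ is proportional to a vector of polynomials in $(\mu,b,h)$, not all divisible by $\mu$. Setting $\mu=0$ contradicts (\ref{eq:dHy}). This proves Proposition~\ref{pr:2}.

\section{Transcendence of the conserved quantities}

We prove Theorems~\ref{th:3} and \ref{th:2} together. Let $M=\C^4$ and $d=3$ in the first case, and $M=M_h$ and $d=2$ in the second. In both cases $M$ is smooth and simply connected, carries an invariant volume form, and has no invariant algebraic hypersurface. Let $\varrho$ be the contraction of the volume form with $X$.

\subsection{Continuation along the flow}

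\begin{lemma}\label{lem:ext}
Consider a germ of an invariant holomorphic function, tensor or field of subspaces on $M$. If it continues along all paths that avoid an algebraic hypersurface $\Delta$, then it is single valued. If it is a function or a tensor, it extends holomorphically to $M$.
\end{lemma}

\begin{proof}
No component of $\Delta$ is invariant. So, outside a set of codimension two, $\Delta$ is smooth and transverse to $X$. Near such a point we can choose coordinates with $X=\partial_t$ and $\Delta=\{t=0\}$. Every branch of the object is independent of $t$, and therefore extends across $\Delta$. Removing a set of complex codimension two leaves $M$ simply connected. The monodromy theorem and Hartogs' theorem finish the proof.
\end{proof}

\subsection{The variational equations and their Galois groups}

Let $\K$ be the field of rational functions on $M$. Write the coordinates as $(u,w)$, where $w$ has $d$ components, and put $D=X/X(u)=\partial_u+f(u,w)\cdot\partial_w$. The constants of $(\K,D)$ are $\C$, because a nonconstant rational integral would have invariant level sets.

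For a first integral $F$, the Taylor series of $F(u,w+\zeta)-F(u,w)$ in $\zeta$ is annihilated by the derivation
\begin{equation}\label{eq:VE}
D+[f(u,w+\zeta)-f(u,w)]\cdot\partial_\zeta .
\end{equation}
On series without constant term, truncated after degree $n$, this is a linear differential system over $(\K,D)$. It is the $n$th dual variational equation along the general solution. Let $V_n$ be its solution space and $G_n$ its Picard--Vessiot group.

We use the standard Galois correspondence~\cite{vdPS}. The maps $G_{n+1}\to G_n$ are onto. Subspaces and tensors preserved by $G_n$ correspond to rational flow-invariant fields of subspaces and tensors. Those preserved by the identity component correspond to algebraic ones.

Because (\ref{eq:VE}) is a derivation, its formal solutions form an algebra $\C[[Z_1,\dots,Z_d]]$. The Taylor series of the invariant form $\varrho$ has constant coefficients in the $Z_i$. After a change of generators it equals $dZ_1\wedge\dots\wedge dZ_d$. Thus $G_n$ lies in the group of $n$-jets of formal volume-preserving maps of $(\C^d,0)$.

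\begin{lemma}\label{lem:full}
For every $n$, $G_n$ is the whole of this group.
\end{lemma}

\begin{proof}
{\it First order.} Suppose that $G_1\neq\SL_d$. For $d=2$ its identity component fixes a line, against Proposition~\ref{pr:2}. For $d=3$ the identity component is reducible or conjugate to $\mathrm{SO}_3$. In the reducible case there is an invariant algebraic field of lines or planes. It is single valued by Lemma~\ref{lem:ext}, hence rational, and so it yields a Darboux form.

In the orthogonal case there is an invariant algebraic nondegenerate quadratic form on the normal space. By Lemma~\ref{lem:ext} it is a polynomial symmetric $4\times4$ matrix $Q$, of generic rank 3, with $QX=0$. Its adjugate is $gXX^{T}$, where $g$ is a nonzero rational first integral and thus a constant. So the zero set of $X$ is $\{\operatorname{rank}Q\le2\}$. Symmetric matrices of rank at most 2 have codimension 3, so this set has no isolated point in $\C^4$. That contradicts the hypothesis on $X$. Hence $G_1=\SL_d$.

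{\it Second order.} Suppose that $G_2\to G_1$ is injective. Then $G_2\cong\SL_d$ is reductive, and the purely quadratic jets have an invariant complement. This complement is given by equations
\begin{equation}\label{eq:aff}
\partial_{w_i}\partial_{w_j}F=\sum_l\Gamma_{ij}^l\,\partial_{w_l}F,\qquad\Gamma_{ij}^l\in\K .
\end{equation}
They define a torsion-free connection on the sections $u=\mathrm{const}$, and the flow preserves it.

The covariant derivative of $\varrho$ is $\varrho$ times an invariant covector, so it vanishes. The curvature is an invariant tensor of type $(1,3)$, and it vanishes as well. For $d=3$ this is because the center of $\SL_3$ acts on such tensors by nontrivial scalars. For $d=2$ it is because the curvature is traceless, and so belongs to the adjoint representation.

Therefore (\ref{eq:aff}) and $DF=0$ form an integrable linear system with rational coefficients. It has solutions $F_1,\dots,F_d$ with
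\begin{equation}\label{eq:jac}
dF_1\wedge\dots\wedge dF_d=\varrho ,
\end{equation}
and by Lemma~\ref{lem:ext} these are holomorphic on all of $M$.

For $d=3$, equation (\ref{eq:jac}) identifies the zeros of $X$ with the points where a holomorphic $3\times4$ matrix has rank at most 2. This condition has codimension 2, so again no zero can be isolated.

For $d=2$, equation (\ref{eq:jac}) makes $F_1,F_2$ local coordinates on every transversal. The return map along any closed loop in a complex trajectory is then the identity. The existence of our flat rational connection is unaffected by field automorphisms of $\C$ that fix $\epsilon,\gamma,k$. These act transitively on the admissible $h$, so we may assume that $h=\mu^{-4}$ with $\mu$ small. We are then on the unit energy level of (\ref{eq:xy}).

At $\mu=0$ this level contains a solution with $y=0$ and $x$ a Jacobi elliptic function, for which $x(t+T)=-x(t)$ with some $T\ne0$. Consider the map between transversals along this arc, followed by $z\to-z$. In the coordinates $(y,\dot y)$ it has a fixed point with derivative $-\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$. Since 1 is not an eigenvalue, the fixed point persists for small $\mu$. The square of the map is then a return map with derivative near $\left(\begin{smallmatrix}1&2T\\0&1\end{smallmatrix}\right)$, which is not the identity. So in both cases $G_2\to G_1$ has a nontrivial kernel.

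{\it Higher orders.} Let $\mathfrak s_j$ be the space of divergence-free homogeneous vector fields of degree $j+1$ on $\C^d$. It is classical that each $\mathfrak s_j$ is an irreducible $\SL_d$-module, and that $[\mathfrak s_1,\mathfrak s_j]=\mathfrak s_{j+1}$ for $j\geq1$~\cite{SS}. The kernel of $G_2\to G_1$ is a nonzero submodule of $\mathfrak s_1$, so it equals $\mathfrak s_1$. Taking brackets, we find in the Lie algebra of $G_n$ elements with any prescribed lowest term in $\mathfrak s_j$, for every $j<n$. The jet group is connected, and the lemma follows.
\end{proof}

\subsection{Algebraic independence}

Let $F$ be a nonconstant first integral, so that $\partial_wF\neq0$. Let $I$ be the ideal of polynomial relations over $\K$ among $F$ and its $w$-derivatives of order at most $n$. It is stable under the derivation defined by $DF=0$ and (\ref{eq:VE}). Over the Picard--Vessiot ring, a fundamental matrix turns the unknowns into constants, namely the coordinates of $\C\times V_n$. The extended ideal is generated by its constant elements~\cite{vdPS}. It therefore defines a $G_n$-invariant subvariety $\mathcal Z\subset\C\times V_n$.

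Since $d\geq2$, any formal function that vanishes at the origin and has nonzero linear part is the first component of a volume-preserving map. To see this, complete it to a coordinate system, and replace the last coordinate by the integral of the volume density with respect to that coordinate. By Lemma~\ref{lem:full}, $G_n$ is thus transitive on the set $V_n^\circ$ of jets with nonzero linear part.

If $I\neq0$, it follows that $\mathcal Z\cap(\C\times V_n^\circ)=\mathcal Z_0\times V_n^\circ$ with $\mathcal Z_0$ finite. Let $\phi\ne0$ be a polynomial vanishing on $\mathcal Z_0$. The Nullstellensatz gives $\phi(F)\,\partial_wF=0$, which is impossible. Hence $I=0$ for every $n$. This proves Theorems~\ref{th:2} and \ref{th:3}, and with them Theorem~\ref{th:1}.

\section{Conclusion}

We have classified the differentially algebraic integrals of the \PT-symmetric cubic oscillator dimer, for every ratio $\delta/\epsilon$ and every nonzero gain. For $\delta\ne3\epsilon$ they are the constants, and no transformation in this class makes the system Hamiltonian. For $\delta=3\epsilon$ they are the functions of the known Hamiltonian. Thus neither the hidden Hamiltonian of the RWA at $\delta=0$~\cite{Bar} nor its second integral at $\delta=3\epsilon$~\cite{BG} has a DA counterpart for the oscillators. More generally, consider any pair with polynomial forces, balanced gain and loss, and an isolated equilibrium. By Theorem~\ref{th:3}, a hidden DA Hamiltonian must leave a polynomial trace, in the form of an invariant hypersurface or a Darboux form.

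Our theorems do not exclude a global smooth Hamiltonian structure that is not DA. In part of the soft regime, an elementary argument does so. For $\epsilon>0$ and $|1-\sigma|>2k$ there are real equilibria with $u^2+v^2=1/\epsilon$, $uv=k/(\epsilon-\delta)$ and $u^2\ne v^2$. The linear coefficient of their characteristic polynomial is $\gamma(\delta-3\epsilon)(u^2-v^2)$. At a Hamiltonian equilibrium that polynomial is even, so no smooth transformation defined near these points can work unless $\delta=3\epsilon$. For the remaining parameters, and in particular for hard potentials, the smooth problem is open. It would also be natural to treat trimers and longer chains, where the list of invariant structures to be excluded is longer.

\appendix

\section{Series expansions at a movable singularity}\label{app}

We prove Lemma~\ref{lem:psi}. Let $\bx=(u,v)$ for $\sigma=0,1$, and $\bx=(x,y)$ for $\sigma=3$. The equations are $\ddot\bx=\nabla W+\mu\gamma J\dot\bx+\mu^2B\bx$, with constant matrices $J$ and $B$. We substitute $\bx=\sum_{n\geq0}\bx_n(\lambda)t^{n-1}$, where $\bx_0$ is a constant solution of $2\bx_0=\nabla W(\bx_0)$. For $n\ge1$ this gives
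\begin{equation}\label{eq:rec}
\left[(n-1+\partial_\lambda)(n-2+\partial_\lambda)-W''(\bx_0)\right]\bx_n=\mu\gamma J(n-2+\partial_\lambda)\bx_{n-1}+\mu^2B\bx_{n-2}+\mathbf c_n ,
\end{equation}
where $\mathbf c_n$ collects the cubic terms in $\bx_0,\dots,\bx_{n-1}$.

On each eigenvector of $W''(\bx_0)$, the operator on the left is either invertible on polynomials in $\lambda$ or equal to $\partial_\lambda(\partial_\lambda+2n-3)$. In the second, resonant, case it is onto, and its kernel consists of the constants. So a solution exists, and it is determined uniquely by $\bx_0$ and the values of the resonant components at $\lambda=0$. Each $\bx_n$ is polynomial in these values and in $\mu$, of weight $n$.

A shift of $\lambda$ maps solutions to solutions. By uniqueness it acts on the parameters, so that $\partial_\lambda z=Nz$. The components of $N$ are the $\lambda$-derivatives of the resonant components at $\lambda=0$. The calculations below show that $N=0$ at $\mu=0$, so there the series is free of $\lambda$.

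The eigenvalue of $W''(\bx_0)$ along $\bx_0$ is always 6, and it is resonant at $n=4$. We call the corresponding parameter $s$. At $\mu=0$ it contributes $-5cs$ to the energy, where $\bx_0$ is $c$ times a unit vector. Also at $\mu=0$, time is conjugate to the energy, while $(a,b)$ below are canonical initial data and $\theta$ is conjugate to $\ell$. This gives the stated expression for $\vol$.

{\it (i) $\delta=0$.} Here $\bx_0=(c,0)$ with $c^2=2/\epsilon$. The other eigenvalue is 0, which is resonant at $n=1,2$. Equation (\ref{eq:rec}) gives $v_1=a$ and $v_2=b+\mu^2kc\lambda$. It also gives $u_1=O(\mu)$ and $u_2,u_3=O(\mu^2)$, and hence
\begin{equation}
\partial_\lambda(\partial_\lambda+5)u_4=\mu^2kb+O(\mu^3).
\end{equation}
Thus $Na=0$, $Nb=\mu^2kc$ and $Ns=\mu^2kb/5+O(\mu^3)$. For $e=-5cs+b^2/2-\epsilon a^4/4$ we find $Ne=O(\mu^3)$. This proves (\ref{eq:N0}).

{\it (ii) $\delta=\epsilon$.} Here $\bx_0=c\bn$, with $\bn=(\cos\theta,\sin\theta)$ and $c^2=2/\epsilon$. The eigenvalue along $\bn^\perp=(-\sin\theta,\cos\theta)$ is 2, and for $n\geq1$ it is resonant only at $n=3$. Since $J=\mathrm{diag}(1,-1)$, we have $J\bn=\cos2\theta\,\bn-\sin2\theta\,\bn^\perp$. Equation (\ref{eq:rec}) gives
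\begin{equation}
\bx_1=\mu\gamma c\left(\tfrac16\cos2\theta\,\bn-\tfrac12\sin2\theta\,\bn^\perp\right),\qquad \bx_2=O(\mu^2),\qquad \bx_3=\frac{\ell}{3c}\bn^\perp+O(\mu^3),
\end{equation}
where $\bx_1$ and $\bx_2$ are free of $\lambda$. The parameter $\ell$ is normalized so that $L=\ell$ at $\mu=0$.

To find $N\ell$ we use the exact identity
\begin{equation}
\frac{d}{dt}(L+\mu\gamma uv)=\mu^2k(u^2-v^2).
\end{equation}
The $t^0$ coefficient of the bracket is $3c\,\bx_3\cdot\bn^\perp$ plus terms free of $\lambda$. Comparing the coefficients of $t^{-1}$, we obtain
\begin{equation}
N\ell=2\mu^2k\,J\bx_0\cdot\bx_1=\mu^3k\gamma c^2\left(\tfrac13\cos^22\theta+\sin^22\theta\right)=\mu^3\nu(\theta).
\end{equation}
The $\bn$ component of (\ref{eq:rec}) at $n=4$ is
\begin{equation}
\partial_\lambda(\partial_\lambda+5)\,\bx_4\cdot\bn=2\mu\gamma\,J\bn\cdot\bx_3+2\epsilon c\,\bx_1\cdot\bx_3+O(\mu^4)=-\frac{4\mu\gamma\ell}{3c}\sin2\theta+O(\mu^4).
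\end{equation}
By homogeneity, the remainder involves neither $\ell$ nor $s$. With $e=-5cs$ we get $Ne=\frac43\mu\gamma\ell\sin2\theta+\mu^4\tilde\nu(\theta)$. This proves (\ref{eq:N1}).

{\it (iii) $\delta=3\epsilon$.} In (\ref{eq:xy}) we take $\bx_0=(c,0)$ with $c^2=1/\epsilon$. The other eigenvalue is again 0. We find $x_1=0$ and $\partial_\lambda(\partial_\lambda-1)y_1=-\mu\gamma c$. Therefore $y_1=a+\mu\gamma c\lambda$ and $y_2=b$. The rescaled Hamiltonian is conserved, so its value $h$ on the series is free of $t$ and $\lambda$. By homogeneity it equals $-5cs$ plus a polynomial in $(\mu,a,b)$. We may therefore use $h$ in place of $s$, and $Nh=0$. This proves (\ref{eq:N3}).

\end{document}
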